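\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\V{\mathcal V}
\def\F{\mathcal F}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]


\begin{document}

\title[The Specht problem for nonmatrix varieties]{The Specht problem for nonmatrix varieties of nonassociative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variety of algebras is {\it Spechtian} if each of its subvarieties can be defined by finitely many identities. Shestakov and Bittencourt asked whether nonmatrix (locally) admissible varieties of noncommutative Jordan algebras have this property in characteristic~0. We show that the answer is negative: a counterexample is generated by the Grassmann envelope of a seven-dimensional superalgebra. On the other hand, every finitely generated algebra from such a variety generates a Spechtian variety. For the proof we extend the finite basis theorem of Latyshev and Popov to arbitrary nonassociative algebras. We also answer, in characteristic~0, a question of the same authors on the nilpotency of the nil radical.
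\end{abstract}

\maketitle

\section{Introduction}

A variety of algebras is called {\it Spechtian} if all its subvarieties, including the variety itself, have finite bases of identities. Throughout the paper the ground field $F$ has characteristic~0. Latyshev developed the theory of nonmatrix varieties of associative algebras as an approach to the Specht problem (see \cite{Lat80}). Latyshev \cite{Lat76} and Genov \cite{Gen} proved that the identity $[x_1,x_2]\cdots[x_{2n-1},x_{2n}]=0$ defines a Spechtian variety. Then Latyshev \cite{Lat77} and Popov \cite{Pop} proved the same for the weaker identity
\begin{equation}\label{LP}
[[x_1,x_2],x_3]\cdots[[x_{3n-2},x_{3n-1}],x_{3n}]=0.
\end{equation}
Later Kemer \cite{Kem} established the Specht property for all associative varieties. Vais and Zelmanov \cite{VZ} and Iltyakov \cite{Ilt} obtained analogues of his theorem for finitely generated Jordan and alternative $PI$-algebras. We refer to \cite{Dr} for a survey.

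A common setting for associative, alternative and Jordan algebras was proposed by Shestakov \cite{Sh71}. A variety of noncommutative Jordan algebras is {\it admissible} if its anticommutative members are nilpotent, and {\it locally admissible} if they are locally nilpotent. Shestakov and Bittencourt \cite{SB} call such a variety {\it nonmatrix} if all its simple members are fields. They carried over to these varieties the known characterizations of associative nonmatrix varieties, and asked whether the finite basis theorem carries over as well \cite[Question 4.7]{SB}.

In this paper we answer that question. Our results are the following.
\begin{enumerate}
\item There is a nonmatrix admissible variety without a finite basis of identities. It is unitary closed, satisfies $[[x,y],z]=0$, and is generated by the Grassmann envelope of a superalgebra of dimension~7 (Theorem \ref{main}).
\item Every finitely generated algebra from a nonmatrix locally admissible variety generates a Spechtian variety (Theorem \ref{local}).
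\item The theorem of Latyshev and Popov holds for any variety of nonassociative algebras in which metabelian algebras are nilpotent (Theorem \ref{latyshev}). The example in (1) shows that this hypothesis cannot be dropped.
\item If $A$ is a finitely generated algebra from a locally admissible variety and $A^{(+)}$ is a $PI$-algebra, then the nil radical of $A$ is nilpotent (Theorem \ref{radical}). This answers, in characteristic~0, the question posed after Theorem 3.4 of \cite{SB}.
\end{enumerate}
Statement (2) is deduced from (3) and from the proof of (4). The counterexample is constructed in Section 4, which does not depend on these results. It is not commutative, and the Specht problem for nonmatrix varieties of Jordan algebras is not settled here.

\section{Arbitrary nonassociative algebras}

The operators $L_a,R_a$ of left and right multiplication are written on the right of their arguments, and $T_a$ stands for either of them. An algebra $A$ is {\it metabelian} if $A^2A^2=0$.

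For an ideal $I$ of $A$, let $I^{\la k\ra}$ be the span of all products of elements of $A$, with any arrangement of parentheses, in which at least $k$ factors belong to $I$. This is an ideal. Considering the smallest subproduct that contains $k$ given factors, we see that for $k\ge2$
\begin{equation}\label{powers}
I^{\la k\ra}\text{ is the ideal generated by }\sum_{i=1}^{k-1}I^{\la i\ra}I^{\la k-i\ra}.
\end{equation}
We call $I$ {\it strongly nilpotent} if $I^{\la N\ra}=0$ for some $N$. By $C(A)$ we denote the ideal generated by all associators $(a,b,c)$ and all commutators $[[a,b],c]$.

Let $\F$ be the free nonassociative algebra on variables $x_i$, $i\in\mathbb Q$. Rational indices allow us to insert a new variable between any two given ones. Put
\[
a\circ b=\tfrac12(ab+ba),\qquad C=C(\F),\qquad K=\F/C,
\]
and denote the image of $f\in\F$ in $K$ by $\bar f$.

By a {\it module} (without reference to a ring) we mean a family $W$ of vector spaces $W(S)$, indexed by the finite sets $S\subset\mathbb Q$, together with linear maps of three kinds: {\it renamings} $W(S)\to W(S')$ for $|S|=|S'|$, and maps
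\[
\sigma_{ij}:W(S)\to W(S\cup\{j\}),\qquad \tau_{ijk}:W(S)\to W(S\cup\{j,k\}),
\]
where $i\in S$, $j,k\notin S$ and $i<j<k$. No relations between these maps are required. Submodules, quotients and homomorphisms have the obvious meaning. The tensor product is defined by
\[
(W\otimes W')(S)=\bigoplus_{S=P\sqcup P'}W(P)\otimes W'(P').
\]
A renaming acts on both factors through the increasing bijection $S\to S'$, while $\sigma_{ij}$ and $\tau_{ijk}$ act on the factor whose index set contains $i$.

We regard $\F$ as a module, taking for $\F(S)$ the space of multilinear polynomials in $x_i$, $i\in S$. The three kinds of maps are the increasing renamings of variables and the substitutions
\[
\sigma_{ij}:x_i\mapsto x_i\circ x_j,\qquad \tau_{ijk}:x_i\mapsto\tfrac12x_i[x_j,x_k].
\]
Other multigraded spaces on which the endomorphisms of $\F$ act are regarded as modules in the same way. Every $T$-ideal gives a submodule of $\F$ and is determined by it.

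We first obtain a supply of noetherian modules by the Higman--Cohen method (see \cite{Dr}). The insertion order used below is a variant of the one used by Sam and Snowden \cite{SS} for the category of surjections.

For distinct finite sets $P,Q\subset\mathbb Q$, write $P>Q$ if the least element of their symmetric difference lies in $P$. This is a linear order. A set decreases when one of its elements is replaced by a larger number outside it. An inequality is preserved when a set disjoint from both sides is added to both sides.

Fix an integer $r\ge0$ and a finite alphabet $\Sigma=\Sigma_0\sqcup\Sigma_1\sqcup\Sigma_2$. The letters of the three parts are called {\it even letters}, {\it odd letters} and {\it marks}. Fix also a map $a\mapsto a'$ from $\Sigma_0\cup\Sigma_1$ to $\Sigma_1$ which is the identity on $\Sigma_1$. A {\it word} on $S$ is a map $w:S\to\Sigma$ with exactly $r$ marked positions. Put $S_t(w)=w^{-1}(\Sigma_t)$.

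We call a module $W$ {\it monomial} if, for some such data, each $W(S)$ is spanned by elements $[w]$, indexed by the words on $S$ and compatible with renamings, which satisfy the following conditions.
\begin{itemize}
\item[(M1)] If $w(i)$ is even, then $\sigma_{ij}[w]=[w^+]$, where $w^+$ extends $w$ by the letter $w(i)$ at $j$.
\item[(M2)] If $w(i)$ is even or odd, then $\tau_{ijk}[w]=\pm[w^{++}]$, where $w^{++}$ extends $w$ by the letter $w(i)'$ at both $j$ and $k$.
\item[(M3)] If $w(i)$ is odd, then $\sigma_{ij}[w]$ is a linear combination of elements $[u]$ with $S_2(u)=S_2(w)$ and $S_1(u)\le S_1(w)$.
\item[(M4)] If $w(i)$ is a mark, then $\sigma_{ij}[w]$ and $\tau_{ijk}[w]$ are linear combinations of elements $[u]$ with $S_2(u)\le S_2(w)$.
\end{itemize}
The elements $[w]$ may be linearly dependent, and some of them may be zero.

\begin{example}\label{forms}
The module $K$ is monomial.
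\end{example}
Indeed, $K$ is the free associative algebra with the identity $[[x,y],z]=0$. It is isomorphic to the algebra of polynomial differential forms of even degree without constant term, with the product $a*b=ab+da\,db$ (see \cite{FS}). In this model $\sigma_{ij}$ and $\tau_{ijk}$ act by
\begin{align*}
x_i&\mapsto x_ix_j,& dx_i&\mapsto x_j\,dx_i+x_i\,dx_j;\\
x_i&\mapsto x_i\,dx_j\,dx_k,& dx_i&\mapsto dx_i\,dx_j\,dx_k.
\end{align*}
Take $r=0$, one even letter and one odd letter. If $w$ is nonempty and $|S_1(w)|$ is even, let $[w]$ be the product of the $x_i$, $i\in S_0(w)$, and the $dx_i$, $i\in S_1(w)$, in increasing order. Otherwise put $[w]=0$. The displayed formulas give (M1)--(M3).

\begin{lem}\label{noeth}
A monomial module satisfies the ascending chain condition on submodules.
\end{lem}
\begin{proof}
Order the words on $S$ by comparing first the sets $S_2$, then the sets $S_1$, and then the letters lexicographically from the left. For a submodule $N$, let $\operatorname{in}N$ be the set of words $w$ such that $N$ contains an element
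\begin{equation}\label{lead}
[w]+\sum_{u<w}\alpha_u[u].
\end{equation}
Using renamings, we regard words as finite sequences of letters. If $N\subsetneq N'$, then $\operatorname{in}N\subsetneq\operatorname{in}N'$. To see this, take the least $w$ for which an element \eqref{lead} lies in $N'(S)\setminus N(S)$; it cannot belong to $\operatorname{in}N$.

We claim that $\operatorname{in}N$ is closed under two operations:
\begin{itemize}
\item inserting an even letter anywhere to the right of one of its occurrences;
\item inserting two copies of an odd letter, both to the right of one of its occurrences.
\end{itemize}
Let $i$ be the position of the occurrence in $w$. Apply to \eqref{lead} the map $\sigma_{ij}$ in the first case and $\tau_{ijk}$ in the second. The term $[w]$ gives, up to sign, the required word. We must check that each $u<w$ gives only smaller words.

If $u(i)$ is a mark, then $S_2(u)\ne S_2(w)$. Hence $S_2(u)<S_2(w)$, and (M4) applies. Suppose that we are in the first case and $u(i)$ is odd. Then either $S_2(u)<S_2(w)$, or these sets coincide and $S_1(u)<S_1(w)$, so (M3) applies. In the remaining cases $u$ and $w$ are both extended by (M1), or both by (M2). This does not affect the comparison of the sets $S_2$ and $S_1$. It does not affect the lexicographic comparison either: the first difference occurs at a position $\le i$, or else $u(i)=w(i)$ and the inserted letters coincide. The claim follows.

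Suppose now that $N_1\subsetneq N_2\subsetneq\cdots$, and choose $w_t\in\operatorname{in}N_{t+1}\setminus\operatorname{in}N_t$. Write each of these words as $c_1v_1\cdots c_mv_m$, where the $c_s$ are the marks and the first occurrences of the other letters. Here $m\le r+|\Sigma|$. Passing to a subsequence, we may assume that $(c_1,\dots,c_m)$ is the same for all $w_t$, and that the number of occurrences of each odd letter has constant parity.

By Higman's lemma \cite{Hig}, there are $t<t'$ such that each segment $v_s$ of $w_t$ is a subsequence of the corresponding segment of $w_{t'}$. Every additional letter of $w_{t'}$ stands to the right of its first occurrence, and each odd letter is added an even number of times. By the claim, $w_{t'}\in\operatorname{in}N_{t+1}\subseteq\operatorname{in}N_{t'}$, a contradiction.
\end{proof}

Call a module {\it tame} if it has a finite chain of submodules whose factors are subquotients of monomial modules.

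\begin{cor}\label{tame}
Tame modules are noetherian. Submodules, quotients, extensions and tensor products of tame modules are tame.
\end{cor}
\begin{proof}
The tensor product is exact, so it suffices to check that the tensor product of two monomial modules is monomial. Take the disjoint union of their alphabets and put $r=r_1+r_2$. A word $w$ splits into two parts $w_1,w_2$. Set $[w]=[w_1]\otimes[w_2]$ if $w_1$ has $r_1$ marks, and $[w]=0$ otherwise. Conditions (M1)--(M4) are inherited from the factors.
\end{proof}

Let now $\V$ be a variety in which every metabelian algebra is nilpotent. Its free metabelian algebra of countable rank is nilpotent. Thus for some $l$ every multilinear monomial of degree $l+1$ is equal in $\V$ to a combination of multilinear monomials that have a subproduct from $\F^2\F^2$. So $\V$ satisfies $2^l$ multilinear identities
\begin{equation}\label{length}
zT_{y_1}\cdots T_{y_l}=\sum\alpha\,zT_{v_1}\cdots T_{v_p},\qquad p<l,
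\end{equation}
one for each choice of the symbols $L,R$ on the left. Here the $v_i$ are monomials in $y_1,\dots,y_l$, and $p<l$ because at least one $v_i$ has degree greater than one.

Let $U$ be the tensor algebra on two copies $\{L_a\}$, $\{R_a\}$ of the vector space $K$. Let $\mathfrak a$ be its ideal generated by the differences of the operators on the two sides of \eqref{length}, evaluated at all $y_i\in K$. The algebra $\bar U=U/\mathfrak a$ is spanned by words of length less than $l$. As a module it is therefore a quotient of a finite direct sum of tensor powers $K^{\otimes p}$, $0\le p<l$. Hence $\bar U$ is tame.

The space $M=C/C^{\la2\ra}$ is a right $U$-module. We study it by a version of the Magnus embedding. The usual Fox derivatives need not remain injective modulo $\mathfrak a$, so we use a second map to control their kernel.

\begin{lem}\label{magnus}
The module $\bar M=M/M\mathfrak a$ is tame.
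\end{lem}
\begin{proof}
Let $X$ be the span of the variables. Define linear maps $\partial:\F\to X\otimes U$ and $\delta:\F\to K\otimes K\otimes U$ by
\begin{align*}
\partial(x_i)&=x_i\otimes1,&\partial(fg)&=\partial(f)R_{\bar g}+\partial(g)L_{\bar f},\\
\delta(x_i)&=0,&\delta(fg)&=\delta(f)R_{\bar g}+\delta(g)L_{\bar f}+\bar f\otimes\bar g\otimes1.
\end{align*}
Both maps vanish on $C^{\la2\ra}$ and induce $U$-linear maps on $M$.

Choose a linear section $s:K\to\F$ with $s(\bar x_i)=x_i$. Define a $U$-linear map $\kappa:K\otimes K\otimes U\to M$ by
\[
\kappa(a\otimes b\otimes1)=s(a)s(b)-s(ab)+C^{\la2\ra}.
\]
Then $\kappa\delta(f)=f-s(\bar f)+C^{\la2\ra}$ for all $f\in\F$. This follows by induction on the degree from the equality
\[
(f-s(\bar f))g+s(\bar f)(g-s(\bar g))+s(\bar f)s(\bar g)-s(\bar f\bar g)=fg-s(\bar f\bar g).
\]
So $\kappa\delta$ is the identity on $M$. Reducing modulo $\mathfrak a$, we obtain maps
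\[
\partial:\bar M\to X\otimes\bar U,\qquad\delta:\bar M\to K\otimes K\otimes\bar U,
\]
of which the second is injective.

Write $\partial(f)=\sum x_i\otimes f_i$. For an endomorphism $\varphi$ of $\F$, induction on the degree gives the chain rules
\begin{equation}\label{chain}
\begin{aligned}
\partial(\varphi f)&=\sum_i\partial(\varphi x_i)\,\varphi(f_i),\\
\delta(\varphi f)&=\varphi(\delta f)+\sum_i\delta(\varphi x_i)\,\varphi(f_i).
\end{aligned}
\end{equation}
Make $X\otimes\bar U$ a module by the rule $\varphi(x_i\otimes u)=\partial(\varphi x_i)\varphi(u)$. By \eqref{chain}, $\partial$ is a homomorphism of modules, and so is the restriction of $\delta$ to $\ker\partial\subseteq\bar M$. Thus $\ker\partial$ embeds in the tame module $K\otimes K\otimes\bar U$.

It remains to see that $X\otimes\bar U$ is monomial. Take $r=1$, and let the marks be the sequences $(T^1,\dots,T^p)$ of symbols $L,R$ with $0\le p<l$. For the other letters take $l-1$ copies of the alphabet of Example \ref{forms}. If $w$ has the mark $(T^1,\dots,T^p)$ at position $q$, put
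\[
[w]=x_q\otimes T^1_{a_1}\cdots T^p_{a_p},
\]
where $a_t\in K$ is the element given by the letters of $w$ from the $t$-th copy. If a copy with number greater than $p$ is used, put $[w]=0$. These elements span the multilinear components.

For $i\ne q$ the substitutions act on one factor $a_t$, and (M1)--(M3) follow from Example \ref{forms}. For $i=q$ the result lies in $x_i\otimes\bar U+x_j\otimes\bar U$ or in $x_i\otimes\bar U+x_j\otimes\bar U+x_k\otimes\bar U$. Since $i<j<k$, this is (M4).
\end{proof}

\begin{thm}\label{latyshev}
Let $\V$ be a variety of algebras over a field of characteristic $0$ such that
\begin{itemize}
\item[(a)] every metabelian algebra from $\V$ is nilpotent;
\item[(b)] for some $N$ we have $C(A)^{\la N\ra}=0$ for all $A\in\V$.
\end{itemize}
Then $\V$ is Spechtian.
\end{thm}
\begin{proof}
Both conditions pass to subvarieties. So it suffices to show that the $T$-ideal $\Gamma$ of $\V$ is finitely generated. Let $\Gamma_1\subseteq\Gamma$ be the $T$-ideal generated by the identities \eqref{length}, and put
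\[
H_0=\F/(C+\Gamma_1),\qquad H_k=(C^{\la k\ra}+\Gamma_1)/(C^{\la k+1\ra}+\Gamma_1),\quad k\ge1.
\]
For $k\ge1$ the space $H_k$ is a $\bar U$-module. The module $H_0$ is a quotient of $K$, and $H_1$ is a quotient of $\bar M$. For $k\ge2$, by \eqref{powers}, the map $a\otimes b\otimes u\mapsto(ab)u$ is an epimorphism
\[
\bigoplus_{i=1}^{k-1}H_i\otimes H_{k-i}\otimes\bar U\longrightarrow H_k.
\]
By Lemma \ref{magnus}, Corollary \ref{tame} and induction, all $H_k$ are tame. Hence the module $\F/(C^{\la2N\ra}+\Gamma_1)$ is noetherian. Consequently there is a finitely generated $T$-ideal $\Gamma_2$ with
\[
\Gamma=\Gamma_2+C^{\la2N\ra}.
\]

We show by induction on $n$ that every homogeneous $f\in\Gamma$ of degree $n$ lies in $\Gamma_2$. We may assume that $f\in C^{\la2N\ra}$. By \eqref{powers}, $f$ belongs to the ideal generated by the homogeneous elements of $C^{\la N\ra}$ of degree less than $n$. These elements lie in $\Gamma$ by (b), and hence in $\Gamma_2$ by induction. Thus $\Gamma=\Gamma_2$.
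\end{proof}

For associative algebras condition (a) is automatic, and (b) amounts to an identity \eqref{LP}. So Theorem \ref{latyshev} contains the theorem of Latyshev and Popov.

\section{Finitely generated noncommutative Jordan algebras}

Put $\{a,b\}=\frac12[a,b]$, so that $ab=a\circ b+\{a,b\}$. Let $A^{(+)}$ be the space $A$ with the product $\circ$. Recall that $A$ is a noncommutative Jordan algebra precisely when $A^{(+)}$ is a Jordan algebra and $A$ is flexible. Flexibility is equivalent to the Leibniz rule
\begin{equation}\label{leibniz}
\{c,a\circ b\}=\{c,a\}\circ b+a\circ\{c,b\}.
\end{equation}
The operators $P_a:z\mapsto z\circ a$ and $Q_a:z\mapsto\{z,a\}$ of such an algebra satisfy
\begin{gather}
[P_b,Q_a]=P_{\{b,a\}},\qquad Q_{a\circ b}=Q_aP_b+Q_bP_a,\label{PQ}\\
[P_{a\circ b},P_c]+[P_{b\circ c},P_a]+[P_{c\circ a},P_b]=0,\label{J1}\\
P_{(a\circ b)\circ c}=P_{a\circ b}P_c+P_{b\circ c}P_a+P_{c\circ a}P_b-P_aP_cP_b-P_bP_cP_a.\label{J2}
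\end{gather}
A Jordan algebra is called a $PI$-algebra if it satisfies an identity which fails in the free special Jordan algebra.

We will use the following known facts.
\begin{itemize}
\item[(A)] In a locally admissible variety, if $A$ is finitely generated then so is $A^{(+)}$, and nil algebras of bounded index are locally nilpotent \cite[Lemma 3.1, Theorem 3.3]{SB}.
\item[(B)] For a nonmatrix locally admissible variety $\V$ there is $n$ such that all the algebras $A^{(+)}$, $A\in\V$, satisfy $(x,y,z)^n=0$. Indeed, the quotient of a free algebra of $\V$ by its nil radical is a subdirect product of strongly prime algebras, and these are associative and commutative \cite[Proposition 3.4 and the proof of Theorem 3.6]{SB}.
\item[(C)] The universal multiplicative envelope of a finitely generated Jordan $PI$-algebra is a $PI$-algebra \cite{Med}.
\item[(D)] A finitely generated associative $PI$-algebra has a nilpotent Jacobson radical (the Razmyslov--Kemer--Braun theorem \cite{Br}), and its irreducible modules are finite-dimensional \cite{Row}.
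\item[(E)] The radical of a finite-dimensional Jordan algebra annihilates its completely reducible bimodules \cite{Jac}.
\end{itemize}

For a subalgebra $B\subseteq A$, let $M_A(B)$ be the unital algebra of operators on $A$ generated by all $L_b,R_b$, $b\in B$. Let $M_A^+(B)$ be its unital subalgebra generated by all $P_b$. When $B=A$, we write $M(A)$ and $M^+(A)$.

\begin{lem}\label{finite}
Let $A$ belong to a locally admissible variety $\V$, and let $B$ be a finitely generated subalgebra of $A$. Then $M_A(B)$ is a finitely generated right $M^+_A(B)$-module.
\end{lem}
\begin{proof}
The argument is close to that of \cite[Lemma 3.2]{SB}. Let $B$ have $k$ generators, and let $\Phi$ be the free algebra of $\V$ on $y_1,\dots,y_k,z$. By \eqref{leibniz}, $\Phi\circ\Phi$ is an ideal. The quotient by it is anticommutative, hence nilpotent.

Consider operator words $w=T_{v_1}\cdots T_{v_p}$, where the $v_i$ are monomials in $y_1,\dots,y_k$. There is $l$ such that $zw\in\Phi\circ\Phi$ whenever the total degree of $w$ is at least $l$. By homogeneity, $zw$ is then a linear combination of elements $zw'P_v$, where $w'$ is an operator word of smaller degree and $v$ is a monomial in the $y_i$. By induction, the values of the finitely many words of degree less than $l$ generate $M_A(B)$ over $M^+_A(B)$.
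\end{proof}

\begin{prop}\label{irr}
Let $F$ be algebraically closed. Let $A$ be a finitely generated algebra from a locally admissible variety, and suppose that $J=A^{(+)}$ is a $PI$-algebra. Then $M(A)$ is a finitely generated $PI$-algebra. For each irreducible representation $\pi$ of $M(A)$ there is an ideal $I$ of $A$ such that $J/I$ is a finite-dimensional semisimple Jordan algebra, possibly zero, and $\pi(T_a)=0$ for all $a\in I$.
\end{prop}
\begin{proof}
By (A) and \eqref{J2}, the algebra $M^+(A)$ is finitely generated. By (C) it is a $PI$-algebra. Lemma \ref{finite} shows that $M(A)$ is finitely generated too. Moreover, $M(A)$ embeds in the endomorphism algebra of a finitely generated $M^+(A)$-module, namely of itself. That algebra is a homomorphic image of a subalgebra of a matrix algebra over $M^+(A)$. Hence $M(A)$ is a $PI$-algebra.

By (D), $\pi(M(A))=\End W$ with $\dim W<\infty$. Put $p_a=\pi(P_a)$, $q_a=\pi(Q_a)$ and
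\[
I=\{c\in A\mid p_c=0\text{ and }p_{c\circ b}=0\text{ for all }b\in A\}.
\]
By \eqref{J2}, $I$ is an ideal of $J$. By \eqref{PQ} and \eqref{leibniz}, $\{I,A\}\subseteq I$, so $I$ is an ideal of $A$. If $p_c=0$, then \eqref{J2} shows that the elements $b$ with $p_{c\circ b}=0$ form a subalgebra of $J$. So in the definition of $I$ it is enough to let $b$ run through a finite set of generators of $J$. Therefore $\dim A/I<\infty$.

By \eqref{PQ}, commutation with $q_a$ is a derivation of the finite-dimensional algebra $\pi(M^+(A))$. In characteristic~0 derivations preserve the radical. Hence this radical generates a nilpotent ideal of $\End W$ and must be zero. Thus $W$ is a completely reducible $J/I$-bimodule. By (E), $p_c=0$ for all $c$ in the preimage of the radical of $J/I$. This preimage is an ideal of $J$, so it is contained in $I$. Hence $J/I$ is semisimple.

It remains to prove that $q_c=0$ for $c\in I$. Let $B$ be the $F$-subalgebra of $A[t]$ generated by $A$ and $tc$. Then $M_{A[t]}(B)\subseteq M(A)[t]$, and we apply $\pi$ to the coefficients. Since $B\subseteq A+tI[t]$, the image of $M^+_{A[t]}(B)$ consists of constant matrices. By Lemma \ref{finite}, the image of $M_{A[t]}(B)$ is therefore finite-dimensional over $F$. But this image contains $\End W$ and $tq_c$. If $q_c\ne0$, it contains $t\cdot1$, which is impossible.
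\end{proof}

Observe that an ideal $H$ of $A$ is strongly nilpotent as soon as the operators $T_h$, $h\in H$, lie in a nilpotent ideal of $M(A)$. Indeed, take a product with $2^m$ factors from $H$, and repeatedly pass to that one of its two multiplicands which has at least half of these factors. This presents the product as $aT_{b_1}\cdots T_{b_s}$ with at least $m$ of the $b_i$ in $H$.

\begin{thm}\label{radical}
Let $A$ be a finitely generated algebra from a locally admissible variety over a field of characteristic $0$. If $A^{(+)}$ is a $PI$-algebra, then the nil radical $\Nil A$ is strongly nilpotent.
\end{thm}
\begin{proof}
Extend the scalars to the algebraic closure. This preserves the hypotheses, and it turns $\Nil A$ into an ideal $H$ spanned by nilpotent elements. Let $\pi$ and $I$ be as in Proposition \ref{irr}. Multiplication by a nilpotent element of a Jordan algebra is nilpotent, so each $P_h$, $h\in H$, has trace zero on $J/I$. A nonzero ideal of $J/I$ contains a nonzero idempotent, and multiplication by it has nonzero trace. Hence $H\subseteq I$.

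Thus all $T_h$, $h\in H$, lie in the Jacobson radical of $M(A)$. This radical is nilpotent by (D).
\end{proof}

\begin{thm}\label{local}
Let $\V$ be a nonmatrix locally admissible variety over a field of characteristic $0$. For every finitely generated algebra $A\in\V$ the variety $\Var A$ is Spechtian.
\end{thm}
\begin{proof}
We first show that $C(A)$ is strongly nilpotent and that the commutator ideal of $M(A)$ is nilpotent. For this we use only local admissibility and the identity from (B), so we may assume that $F$ is algebraically closed. That identity fails in the Jordan algebra of symmetric $2\times2$ matrices. Hence $J=A^{(+)}$ is a $PI$-algebra, and Proposition \ref{irr} applies.

Let $\pi$ and $I$ be as in that proposition. Every finite-dimensional simple Jordan algebra other than $F$ contains the algebra of symmetric $2\times2$ matrices. So $J/I=Fe_1\oplus\dots\oplus Fe_s$ with orthogonal idempotents $e_i$. This algebra has no nonzero derivations, so the bracket on $A/I$ vanishes. Thus $A/I$ is associative and commutative, and $C(A)\subseteq I$.

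The image of $\pi$ is generated by the operators $p_i=p_{e_i}$ and $q_i=q_{e_i}$. By \eqref{PQ} and \eqref{J1}, the $p_i$ are central, hence scalar. By \eqref{PQ},
\[
q_i=2q_ip_i,\qquad q_ip_j+q_jp_i=0\quad(i\ne j).
\]
If $i\ne j$ and $q_i,q_j\ne0$, then $p_i=p_j=\frac12$ and $q_i=-q_j$. So the image of $\pi$ is commutative. Therefore the Jacobson radical of $M(A)$ contains all commutators and all $T_c$, $c\in C(A)$. Both assertions now follow from (D).

These two assertions are expressed by identities, so they hold in every algebra from $\Var A$. The first is condition (b) of Theorem \ref{latyshev}. To check (a), let $B\in\Var A$ be metabelian, and let $\mathfrak c$ be the commutator ideal of $M(B)$, with $\mathfrak c^m=0$. The free metabelian algebra of rank~2 in $\V$ satisfies $x^4=0$ and is nilpotent by (A). Hence there is $n$ such that $L_b^n=R_b^n=0$ for all $b\in B$. Linearization shows that any product of $n$ left multiplications, or of $n$ right multiplications, lies in $\mathfrak c$. So any product of $2n$ multiplications lies in $\mathfrak c$, and any product of $2nm$ multiplications is zero. Thus $B$ is nilpotent, and Theorem \ref{latyshev} applies.
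\end{proof}

\section{Noncommutative Jordan superalgebras}

We now show that finite generation is essential in Theorem \ref{local}. We follow Shestakov's method of obtaining counterexamples from small superalgebras \cite{Sh91}; see \cite{Kuz} for an application to the finite basis problem for right alternative algebras. The idea is to take a metabelian Jordan superalgebra in which an odd element $x$ acts non-nilpotently, extend it by an annihilator, and give $x$ a nonzero bracket with itself.

Let $G=G_0\oplus G_1$ be the unital Grassmann algebra of countable rank. The Grassmann envelope of a superalgebra $A$ is $G(A)=G_0\otimes A_0+G_1\otimes A_1$. By $A^\sharp$ we denote $A$ with a unit adjoined. A variety is {\it unitary closed} if it is closed under this operation.

Let $E$ be a vector space with a distinguished vector $e$, a symmetric bilinear form $\beta$, and an operator $D$ such that
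\[
\beta(uD,v)=-\beta(u,vD).
\]
Let $\bar E=\{\bar u\mid u\in E\}$ be a copy of $E$. Consider the superspace $A(E)$ with
\[
A(E)_0=E\oplus Fz,\qquad A(E)_1=Fx\oplus\bar E.
\]
Define two bilinear operations on it by
\begin{gather*}
u\circ x=x\circ u=\bar u,\qquad \bar u\circ x=-x\circ\bar u=uD,\qquad u\circ v=\beta(u,v)z,\\
\{x,x\}=e,\qquad\{x,\bar u\}=\{\bar u,x\}=\beta(u,e)z,
\end{gather*}
where $u,v\in E$ and all other products are zero. Put $ab=a\circ b+\{a,b\}$. In the Grassmann envelope the first operation is commutative and the second is anticommutative, so the notation agrees with that of Section~3.

Give $x$ weight 0, the spaces $E$ and $\bar E$ weight 1, and $z$ weight 2. The operation $\circ$ adds the weights of its arguments. The bracket adds them and raises the sum by one.

\begin{lem}\label{variety}
Any family of algebras of the form $G(A(E)^\sharp)$ generates a nonmatrix admissible unitary closed variety of noncommutative Jordan algebras. Every algebra $B$ of this variety satisfies $[[B,B],B]=0$ and $C(B)^{\la3\ra}=0$.
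\end{lem}
\begin{proof}
We first work in $G(A(E))$. The subspace $G_0\otimes z$ annihilates it under both operations. So it suffices to verify the identities on elements
\[
a=\xi\otimes x+m,\qquad b=\eta\otimes x+m',
\]
where $\xi,\eta\in G_1$ and $m,m'$ have weight 1. Write $m=m_0+\sum\gamma_i\otimes\bar u_i$ with $m_0\in G_0\otimes E$ and $\gamma_i\in G_1$. Extend $\beta$ and $D$ to $G_0\otimes E$ by linearity over $G_0$, and abbreviate $m\circ(\xi\otimes x)$ to $m\xi$. Modulo $G_0\otimes z$ we have
\[
a^2\equiv2m\xi,\qquad b\circ a\equiv m\eta+m'\xi,\qquad\{b,a\}\equiv\eta\xi\otimes e.
\]
Every term containing $\xi$ twice vanishes. Therefore
\begin{align*}
(a^2\circ b)\circ a&=2((m\xi)\eta)\circ m=2\xi\eta\,\beta(m_0D,m_0)\otimes z=0,\\
a^2\circ(b\circ a)&=2(m\xi)\circ(m\eta)=-2\xi\eta\sum_{i,j}\gamma_i\gamma_j\,\beta(u_iD,u_jD)\otimes z=0,\\
\{b,a^2\}&=2\eta\xi\,\beta(m_0,e)\otimes z=2\{b,a\}\circ a.
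\end{align*}
The first line is zero because $D$ is skew. The second is zero because $\beta$ is symmetric and the $\gamma_i$ anticommute. These two lines give the Jordan identity, and the third gives \eqref{leibniz}. So $G(A(E))$ is a noncommutative Jordan algebra. Both identities survive the adjunction of a unit and the extension of scalars to $G_0$, so the same is true of $G(A(E)^\sharp)$.

All brackets lie in $G_0\otimes(Fe+Fz)$, and the elements $e,z$ have zero bracket with everything. This gives the identity $[[y_1,y_2],y_3]=0$. An anticommutative algebra with this identity has zero cube, so the variety is admissible. It is unitary closed because it is generated by unital algebras.

The elements of positive weight span an ideal $H$ of $G(A(E)^\sharp)$ with $H^{\la3\ra}=0$, and the quotient by $H$ is associative and commutative. Hence in every algebra of the variety the ideal $H'$ generated by all commutators and associators satisfies $(H')^{\la3\ra}=0$. In a simple algebra this forces $H'=0$, so the algebra is a field.
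\end{proof}

We need the following choices of $E$.

\begin{example}
Let $E_*=Fe\oplus Fe'$, where
\[
eD=e,\quad e'D=-e',\qquad\beta(e,e')=1,\quad\beta(e,e)=\beta(e',e')=0.
\]
Then $\dim A(E_*)^\sharp=7$, and $\beta(eD^j,e)=0$ for all $j$.
\end{example}

\begin{example}
For $k\ge1$ let $E_k=F[t]/(t^{2k+1})$ and $e=1$. Let $D$ be multiplication by $t$, and let $\beta(g,h)$ be the coefficient of $t^{2k}$ in $g(t)h(-t)$. Then $\beta(eD^j,e)\ne0$ if and only if $j=2k$.
\end{example}

\begin{lem}\label{transfer}
Every multilinear identity of $G(A(E_*)^\sharp)$ of degree less than $4k+4$ holds in $G(A(E_k)^\sharp)$.
\end{lem}
\begin{proof}
Substituting the unit for some variables of such an identity gives identities of $G(A(E_*))$ of no greater degree. So it suffices to prove the statement without units.

Let $f$ be a multilinear identity of $G(A(E_*))$ of degree $n$, where $2\le n<4k+4$. Express $f$ through the two operations, and let $f^{(r)}$ be the sum of its terms with exactly $r$ brackets. For an arbitrary $E$, substitute elements $\gamma_i\otimes a_i$, where each $a_i$ has one of the four types $x$, $u$, $\bar u$, $z$. If $z$ occurs, the value is zero. Otherwise let $p$ be the number of arguments of weight 1, and let $\varepsilon$ be the number of them that lie in $\bar E$. The value of $f^{(r)}$ has weight $p+r$. It is zero unless $p+r$ is 1 or 2.

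Let $\theta$ be the operator $a\mapsto a\circ x$ on $E\oplus\bar E$, so that $u\theta=\bar u$ and $u\theta^2=uD$. Up to sign, a nonzero monomial of weight 1 is a power of $\theta$ applied to an argument of weight 1 or to $\{x,x\}=e$. A nonzero monomial of weight 2 is the $\circ$-product of two such monomials, or the bracket of one of them with $x$. Since $\beta$ is symmetric and $D$ is skew, it follows that the value of $f^{(r)}$ is $\alpha\,\gamma_1\cdots\gamma_n\otimes c$, where $c$ is given by the table
\[
\begin{array}{c|l|l}
(p,r)&\quad c&\\ \hline
(1,0)&u\theta^{\,n-1+\varepsilon}&\\
(0,1)&e\theta^{\,n-2}&\\
(2,0)&\beta(uD^j,v)z&2j=n-2+\varepsilon\\
(1,1)&\beta(uD^j,e)z&2j=n-3+\varepsilon\\
(0,2)&\beta(eD^j,e)z&2j=n-4.
\end{array}
\]
Here $u,v\in E$ are the vectors underlying the arguments of weight 1. If $j$ is not a nonnegative integer, the value is zero. The scalar $\alpha$ is a signed sum of coefficients of $f^{(r)}$. It depends on the types of the arguments, but not on $E$, $u$ or $v$.

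Take $E=E_*$, $u=e'$, $v=e$ and $\gamma_1\cdots\gamma_n\ne0$. The values of the $f^{(r)}$ have different weights, so each of them vanishes. In the first four rows $c\ne0$, and hence $\alpha=0$ there. Now take $E=E_k$. Only the last row can contribute, and in it $c=0$ because $j<2k$. Thus $f$ vanishes on $G(A(E_k))$.
\end{proof}

Define the multilinear polynomials
\[
f_j=\bigl(\{y_1,y_2\}\,[P_{s_1},P_{t_1}]\cdots[P_{s_j},P_{t_j}]\bigr)\circ\{y_3,y_4\}
\]
in the $2j+4$ variables $y_i,s_i,t_i$. As before, $P_s$ is the operator $a\mapsto a\circ s$.

\begin{lem}\label{fj}
The algebra $G(A(E)^\sharp)$ satisfies $f_j=0$ if and only if $\beta(eD^j,e)=0$.
\end{lem}
\begin{proof}
The polynomial $f_j$ vanishes if any argument lies in $G_0\otimes1$. It contains two brackets, so it also vanishes if any argument has positive weight. It remains to substitute elements of $G_1\otimes x$. The operator $[P_{\xi\otimes x},P_{\eta\otimes x}]$ acts on $G_0\otimes E$ as $2\xi\eta D$. So the value is $2^j\gamma\otimes\beta(eD^j,e)z$, where $\gamma$ is the product of the Grassmann coefficients.
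\end{proof}

\begin{thm}\label{main}
Over a field of characteristic $0$, the Grassmann envelope of the seven-dimensional superalgebra $A(E_*)^\sharp$ generates a nonmatrix admissible unitary closed variety which has no finite basis of identities.
\end{thm}
\begin{proof}
In view of Lemma \ref{variety}, only the last assertion needs proof. Suppose that the variety is finitely based. Then for some $k$ it is defined by multilinear identities of degree less than $4k+4$. By Lemma \ref{transfer} it contains $G(A(E_k)^\sharp)$. But by Lemma \ref{fj} the identity $f_{2k}=0$ holds in $G(A(E_*)^\sharp)$ and fails in $G(A(E_k)^\sharp)$, a contradiction.
\end{proof}

\begin{cor}
The identities $f_2=0$, $f_4=0,\dots$ are independent, and there are at least continuum many nonmatrix admissible unitary closed varieties.
\end{cor}
\begin{proof}
For a set $S$ of positive integers, consider the variety generated by the algebras $G(A(E_k)^\sharp)$, $k\in S$. By Lemma \ref{fj}, it satisfies $f_{2k}=0$ exactly when $k\notin S$. Now apply Lemma \ref{variety}.
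\end{proof}

All these varieties satisfy condition (b) of Theorem \ref{latyshev} with $N=3$. So condition (a) cannot be removed from that theorem, even for admissible varieties.

\section{Open questions}

We end with three questions that our arguments do not settle. The identities $f_j=0$ are trivial in commutative algebras, which leads to the first one.

\begin{question}
Is every nonmatrix variety of Jordan algebras over a field of characteristic 0 Spechtian?
\end{question}

The next question asks whether non-nilpotent metabelian algebras are the only obstruction.

\begin{question}
Let $\V$ be a nonmatrix admissible variety in which every metabelian algebra is nilpotent. Is $\V$ Spechtian?
\end{question}

Proposition \ref{irr} does not use the nonmatrix condition. Together with the results of \cite{VZ,Ilt}, this suggests the last question.

\begin{question}
Let $A$ be a finitely generated algebra from a locally admissible variety, and let $A^{(+)}$ be a $PI$-algebra. Is $\Var A$ Spechtian?
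\end{question}

\end{document}
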